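\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\aface}{a_{\mathrm{face}}}
\newcommand{\aflag}{a_{\mathrm{flag}}}
\newcommand{\htvol}{\operatorname{Vol^H}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title[Face-approximability and volume entropy]
{Face-approximability of convex bodies\\
and volume entropy of Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

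\begin{document}

\begin{abstract}
We prove that the volume entropy of the Hilbert geometry on a
$d$-dimensional convex body is twice its face approximability.
Vernicos and Walsh had obtained this equality with flags in place of faces.

It is even enough to count the faces of a single dimension $k$, provided that
$\lfloor d/2\rfloor-1\le k\le\lceil d/2\rceil$. For every other $k$ the
equality can fail, and we find the best inequalities that replace it.
\end{abstract}

\maketitle

\section*{Introduction}

The cost of approximating a convex body by a polytope may depend on what one
pays for: vertices, facets, all faces, or maximal flags, that is, maximal
chains of faces. In this paper we determine which of these choices lead to the
same exponent.

Let $\Omega\subset\R^d$ be a convex body, with $d\ge2$. Write $f_k(P)$ for the
number of $k$-dimensional faces of a polytope $P$, and $f(P)$ for its total
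number of non-empty faces. For $0\le k\le d-1$, let $n_k(\eps,\Omega)$ be the
minimum of $f_k(P)$ over the polytopes at Hausdorff distance at most $\eps$
from $\Omega$, and put
\[
a_k(\Omega):=\liminf_{\eps\to0}\frac{\log n_k(\eps,\Omega)}{-\log\eps}.
\]
Thus $a_0$ is the vertex approximability of Schneider and Wieacker~\cite{SW},
and $a_{d-1}$ is the facet approximability. Counting all faces instead gives
the \textsl{face approximability} $\aface$, and counting maximal flags gives
the \textsl{flag approximability} $\aflag$. Clearly $a_k\le\aface\le\aflag$.

These exponents are related to the \textsl{volume entropy}
\[
\ent(\Omega):=\liminf_{R\to\infty}\frac{\log\htvol(B_\Omega(p,R))}{R}.
\]
Here $B_\Omega(p,R)$ is the ball of the Hilbert metric about an interior point
$p$, and $\htvol$ is the Holmes--Thompson volume. Vernicos~\cite{V} proved that
$2a_0\le\ent$, with equality in dimensions two and three. Vernicos and
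Walsh~\cite[Theorem~1]{VW} then proved that, in every dimension,
\begin{equation}\label{eq:VW}
\ent(\Omega)=2\aflag(\Omega).
\end{equation}
They left open which of the vertex, facet, face, and flag approximabilities
coincide. Our main result is that flags may be replaced by faces.

\begin{theo}\label{thm:face}
For every convex body $\Omega\subset\R^d$,
\[
\ent(\Omega)=2\aface(\Omega).
\]
\end{theo}

The next theorem describes what happens when only one dimension is counted.

\begin{theo}\label{thm:k}
Let $r:=\lfloor d/2\rfloor$ and $0\le k\le d-1$. For every convex body
$\Omega\subset\R^d$,
\[
2a_k(\Omega)\le\ent(\Omega)\le
2\max\Bigl\{1,\frac r{k+1},\frac r{d-k}\Bigr\}\,a_k(\Omega).
\]
For all $d$ and $k$, each inequality is an equality for some body of positive
entropy. In particular, $\ent=2a_k$ holds for all convex bodies in $\R^d$ if
and only if
\[
\lfloor d/2\rfloor-1\le k\le\lceil d/2\rceil.
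\]
\end{theo}

The value $k=0$ is in this range exactly when $d\le3$, which is the case
treated in~\cite{V}. The question of Vernicos and Walsh has the following
answer.

\begin{cor}\label{cor:four}
If $d\le3$, the vertex, facet, face, and flag approximabilities coincide. If
$d\ge4$, then $\aface=\aflag$ is the only equality between two of them that
holds for all convex bodies.
\end{cor}

Like~\eqref{eq:VW}, these results remain true, with the same proofs, if every
lower limit is replaced by an upper limit.

The worst case over all bodies was already well understood. The entropy is at
most $d-1$ \cite{Th,VW}, and Arya, Arya, da Fonseca, and Mount~\cite{AAFM},
improving on~\cite{AFM}, showed that $O(\eps^{-(d-1)/2})$ faces always suffice.
Coverings by Hilbert balls are studied further in~\cite{AbM,ArM}, and the
connection between flags and volume in Funk geometry in~\cite{FVW}.
Theorem~\ref{thm:face} requires something different, namely a lower bound on
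the number of faces of every polytope that approximates a given body.

Let $\unit$ be the Euclidean unit ball about the origin $o$. We call a polytope
$P$ \textsl{standard} if $\frac1{2d}\unit\subset P\subset2\unit$. Every
$d$-polytope has a standard affine image.

\begin{theo}\label{thm:ball}
For each $d$ and $\gamma>0$ there is a constant $K$ such that every standard
polytope $P\subset\R^d$ satisfies
\[
\htvol\bigl(B_P(o,R)\bigr)\le Ke^{\gamma R}f(P),\qquad\text{for all $R\ge0$}.
\]
\end{theo}

The bound in~\cite{VW} is a polynomial in $R$ times the number of flags. So
Theorem~\ref{thm:ball} would follow if the number of flags were at most a
constant multiple of the number of faces. We do not settle that question, which
we believe goes back to Kalai. We do obtain the following weaker statement.

\begin{cor}\label{cor:integer}
For each $d$ and $\gamma>0$ there is a constant $K$ such that every
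$d$-polytope $P$ with vertices in $\{-n,\dots,n\}^d$ has at most
$Kn^\gamma f(P)$ maximal flags.
\end{cor}

To pass from Theorem~\ref{thm:face} to Theorem~\ref{thm:k}, we use an
inequality between the face numbers of an arbitrary polytope.

\begin{theo}\label{thm:numbers}
If $P$ is a $d$-polytope and $\lfloor d/2\rfloor\le j\le d-1$, then
\[
f_j(P)\le(d-j+1)f_{j-1}(P).
\]
\end{theo}

For simplicial polytopes this is a form of the Gr\"unbaum--Kalai--Sarkaria
inequality. Our proof carries its derivation from the hard Lefschetz theorem,
an idea of Kalai (see Adiprasito~\cite{Ad}), over to intersection cohomology.
Hinman~\cite{Hi} had bounded $f_0$ and $f_{d-1}$ by multiples of $f_k$ for $k$
in the range appearing in Theorem~\ref{thm:k}.

Most of the paper is devoted to Theorem~\ref{thm:ball}. We bound the number of
unit Hilbert balls needed to cover the $k$-skeleton of $P$ by induction on $k$,
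keeping only faces whose normal cones are not too thin. If a $k$-face needs
many balls, then near many of its points one sees wide facets pointing in many
directions (section~\ref{sec:spread}). Convexity prevents most such facets from
being shared by many $k$-faces (section~\ref{sec:sharing}). Hence the
$(k-1)$-skeleton needs almost as many balls as the $k$-skeleton
(section~\ref{sec:upper}).

\section{Preliminaries}

The letter $C$ denotes a positive constant depending only on $d$, which may
change from one occurrence to the next. We write $L:=\log(1/\eps)$. In
statements made \textsl{for small $\eps$}, the threshold depends on $d$ and on
the numerical parameters, but never on the convex sets involved. The interior
and boundary of a convex set are taken in its affine hull.

\subsection{The Thompson metric}

Let $\Gamma$ be a closed pointed convex cone, spanning a space of dimension at
most $d+1$, and let $\Gamma^*$ be its dual cone. Write $u\le v$ if
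$v-u\in\Gamma$. For interior points $x$ and $y$ of $\Gamma$, set
\[
\|u\|_x:=\sup_\ell\frac{|\ell(u)|}{\ell(x)},\qquad
\rho(x,y):=\sup_\ell\Bigl|\log\frac{\ell(x)}{\ell(y)}\Bigr|,
\]
where $\ell$ ranges over $\Gamma^*\setminus\{0\}$. So $\|u\|_x$ is the least
$\lambda$ with $-\lambda x\le u\le\lambda x$, and $\rho$ is the
\textsl{Thompson metric}. Evidently,
\begin{equation}\label{eq:contract}
\rho(\lambda x+u,\lambda y+u)\le\rho(x,y),
\qquad\text{for $\lambda>0$ and $u\ge0$}.
\end{equation}
On the ball of radius $r$ about $x$ we have $\|u\|_x\le e^r$ and
$\rho(u,v)\le e^r\|u-v\|_x$. This gives the \textsl{doubling property}, which
we use freely: for $0<\delta\le1$, such a ball is covered by
$(Ce^r/\delta)^C$ sets of diameter at most $\delta$.

The next lemma is a version of Benz\'ecri's normalisation.

\begin{lema}\label{lem:star}
For each interior point $x$ there is $x^*\in\Gamma^*$ such that $x^*(x)=1$ and
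$\|u\|_x\le(d+1)x^*(u)$ for all $u\ge0$.
\end{lema}

\begin{proof}
In the compact set $\{\ell\in\Gamma^*:\ell(x)=1\}$, choose a basis whose
determinant has the largest absolute value. By Cramer's rule, every element of
the set has coordinates in $[-1,1]$. Take $x^*$ to be the average of the basis.
\end{proof}

\subsection{Cells}

We identify $\R^d$ with the hyperplane $x_{d+1}=1$ of $\R^{d+1}$. So affine
functions become linear forms, and $o$ becomes a non-zero vector. An expression
such as $\lambda\Omega$ still denotes a dilation about $o$. For a compact
convex set $D\subset\R^d$, let $\langle D\rangle$ be its linear span in
$\R^{d+1}$, and let $\le_D$, $\|\cdot\|_{D,x}$, and $\rho_D$ be defined by the
cone over $D$.

On the interior of $D$, the metric $\rho_D$ is the larger of the two Funk
distances, while the Hilbert metric $d_D$ is their mean. Hence
$d_D\le\rho_D\le2d_D$. The distance $\rho_D(x,y)$ decreases when $D$ grows, and
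is unchanged when $D$ is sliced by a flat through $x$ and $y$. If $x$ and $y$
are at Euclidean distance at least $\delta$ from $\partial D$, then
\begin{equation}\label{eq:euclid}
\rho_D(x,y)\le\log(1+|x-y|/\delta).
\end{equation}

A \textsl{cell} of $D$ is a subset of its interior of $\rho_D$-diameter at
most~$1$. We denote by $N_D(X)$ the least number of cells that cover $X$. Since
$d_D$ is additive along lines, a segment of $\rho_D$-diameter $T$ is covered by
$C(T+1)$ cells.

If $D$ is a polytope with $n$ facets, and $X$ has $\rho_D$-diameter at most
$T$, where $T\ge1$, then
\begin{equation}\label{eq:arrangement}
N_D(X)\le(CnT)^d.
\end{equation}
Indeed, fix $x\in X$ and consider the hyperplanes $\ell=e^j\ell(x)$, where
$\ell$ defines a facet and $j$ is an integer with $|j|\le T+1$. They cut $X$
into at most this many cells.

Let $\Omega$ be a convex body with $o$ in its interior. Its Finsler norm at $x$
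lies between $\frac12\|\cdot\|_x$ and $\|\cdot\|_x$. So, by the
Blaschke--Santal\'o inequality, a $\rho_\Omega$-ball of radius $1$ has
Holmes--Thompson volume at most $C$. We therefore have
\begin{equation}\label{eq:volume}
\htvol\bigl(B_\Omega(o,R)\bigr)\le CN_\Omega\bigl(B_\Omega(o,R)\bigr)
\quad\text{and}\quad B_\Omega(o,R)\subset(1-e^{-2R})\Omega,
\end{equation}
the inclusion being immediate from the definition of $d_\Omega$.

For a standard polytope $P$ and $s>0$, we put
\[
P_s:=(1+\eps^s)P,\qquad\rho_s:=\rho_{P_s},\qquad N_s:=N_{P_s}.
\]
Both $\rho_s$ and $N_s$ increase with $s$. For small $\eps$, points within
$C\eps^{s+1}$ of $P$ are at distance at least $\eps^s/C$ from $\partial P_s$.
By~\eqref{eq:euclid}, moving such points by $C\eps^{s+1}$ changes $\rho_s$ by
at most $C\eps$, and $N_s$ by at most a factor $C$.

\section{A general bound on the face numbers}

\begin{quote}
We prove Theorem~\ref{thm:numbers}, and use it to bound the total number of
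faces in terms of the number of $k$-faces.
\end{quote}

Let $P$ be a $d$-polytope with the origin in its interior, and let $\Delta$ be
the complete fan in $\R^d$ formed by the cones over its proper faces. Let $A$
be the ring of polynomials on $\R^d$, with linear forms in degree one. For a
graded $A$-module $M$, write $\overline M:=M\otimes_A\R$. Superscripts indicate
degrees.

We use the following known properties of the intersection cohomology sheaf
$\cI$ of $\Delta$. The first two are from~\cite{BBFK,BL}, and the third is
Karu's hard Lefschetz theorem~\cite{Ka}. See~\cite{Br} for a survey.
\begin{enumerate}
\item The sections of $\cI$ over a subfan form a graded module over the
conewise polynomial functions, and the restriction maps are surjective.
\item For a cone $\sigma$ of dimension $q$, the module $K_\sigma$ of sections
over $\sigma$ vanishing on $\partial\sigma$ is free over the polynomials on the
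span of $\sigma$. Its generators are enumerated by $t^qg_\sigma(1/t)$, where
$g_\sigma$ is the toric $g$-polynomial. Thus they have degree at most $q$, and
exactly one has degree $q$.
\item If $\varphi$ is the gauge function of $P$ and $i<d/2$, then
$\varphi^{d-2i}$ maps $\overline{\cI(\Delta)}{}^{\,i}$ isomorphically onto
$\overline{\cI(\Delta)}{}^{\,d-i}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:numbers}]
Let $M_q$ be the module of sections over the cones of dimension at most $q$.
Let $K_q$ be the direct sum of the $K_\sigma$ over the $f_{q-1}$ cones of
dimension $q$, where $f_{-1}=1$. We have exact sequences
\[
0\to K_q\to M_q\to M_{q-1}\to0,\qquad\text{with $M_{-1}=0$}.
\]
By (ii), $\overline K_q$ vanishes above degree $q$ and has dimension $f_{q-1}$
in degree $q$. The Koszul resolution shows that $\Tor_1^A(K_q,\R)$ vanishes
above degree $q+1$ and has dimension $(d-q)f_{q-1}$ in that degree. By
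induction on $q$, the same statements hold for $M_q$, with these dimensions as
upper bounds. The exact sequence
\[
\Tor_1^A(M_j,\R)^{j+1}\to\overline K_{j+1}^{\,j+1}\to\overline M_{j+1}^{\,j+1}
\]
now gives $\dim\overline M_{j+1}^{\,j+1}\ge f_j-(d-j)f_{j-1}$.

On the other hand, $\overline M_{j+1}$ is a quotient of
$\overline{\cI(\Delta)}$, and $j+1>d/2$. So, by (iii), multiplication by
$\varphi$ maps $\overline M_{j+1}^{\,j}$ onto $\overline M_{j+1}^{\,j+1}$.
Being linear on each cone, $\varphi$ annihilates $\overline K_{j+1}$. The
surjection therefore factors through $\overline M_j^{\,j}$, and so
$\dim\overline M_{j+1}^{\,j+1}\le f_{j-1}$.
\end{proof}

We also need a weak form of the Kruskal--Katona theorem, which Wegner~\cite{We}
extended to polytopes. We include a proof.

\begin{lema}\label{lem:KK}
Let $S$ be a set of $k$-faces of a polytope, with $k\ge1$, and let $S'$ be the
set of their $(k-1)$-faces. Then $|S|^{1/(k+1)}\le|S'|^{1/k}$.
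\end{lema}

\begin{proof}
This is clear for $k=1$. For $k>1$, order the vertices, and let $u_v$ and $w_v$
be the numbers of members of $S$ and $S'$ whose first vertex is $v$. Induction,
applied in the vertex figure at $v$, gives $u_v^{(k-1)/k}\le w_v$. A face
containing $v$ is determined by $v$ and any one of its facets that avoids $v$,
so $u_v\le|S'|$. Hence $u_v\le w_v|S'|^{1/k}$, and we sum over $v$.
\end{proof}

\begin{lema}\label{lem:total}
Let $r=\lfloor d/2\rfloor$ and $\mu=\max\{1,r/(k+1),r/(d-k)\}$. Every
$d$-polytope satisfies $f(P)\le Cf_k(P)^\mu$.
\end{lema}

\begin{proof}
Theorem~\ref{thm:numbers}, applied to $P$ and to its polar, gives
$f_j\le Cf_{j-1}$ for $j\ge r$, and $f_j\le Cf_{j+1}$ for $j\le d-r-1$. So
$f\le Cf_k$ when $r-1\le k\le d-r$. When $k<r-1$, Lemma~\ref{lem:KK} gives
$f_{r-1}\le f_k^{r/(k+1)}$. The case $k>d-r$ follows by polarity.
\end{proof}

\section{Wide facets in many directions}\label{sec:spread}

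\begin{quote}
We show that a polytope with exponentially many cells contains a smaller
polytope that has wide facets, in many directions, very close to the original
boundary.
\end{quote}

\subsection{Shadows}

First we split a set with many cells into many regions, each of which still has
many cells.

\begin{lema}\label{lem:shadows}
Given $s,\theta>0$, there is $\kappa>0$ such that the following holds for small
$\eps$. Let $D$ be a compact convex set, and let $X$ be a compact convex subset
of its interior, of $\rho_D$-diameter at most $sL$, with
$N_D(X)\ge\eps^{-\theta}$. Then there is a family of at least
$\eps^\theta N_D(X)$ pairs $(W,X_W)$, where $W$ is a convex polyhedron in the
affine hull of $D$ with at most $C$ facets and $X_W\subset X\cap W$, such that
\begin{enumerate}
\item $N_D(X_W)\ge\eps^{-\kappa}$, and $X_W$ has $\rho_D$-diameter at most
$\theta L$;
\item an affine function non-negative on $W$ varies on $X_W$ by at most a
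factor $3$, and $W$ contains the $\|\cdot\|_{D,x}$-ball of radius $1/C$ about
each $x\in X_W$, taken in the affine hull of $D$;
\item each cell of $D$ meets $W$ for at most $\eps^{-\theta}$ of the pairs.
\end{enumerate}
\end{lema}

\begin{proof}
We omit the subscript $D$. Let $q$ be the centroid of $X$, so that
$x\le(d+1)q$ for $x\in X$. For a large constant $C_1=C_1(d)$, put
$T:=\theta L/C_1$, $I:=\lceil C_1s/\theta\rceil$, and $\kappa:=\theta/(4I)$.
Let $h_i$ be the dilation about $q$ of ratio $1-e^{-1-iT}$, and let
$X_i:=h_i(X)\subset X$. For $x\in X$,
\[
\rho(h_0x,q)\le C,\qquad\rho(h_ix,h_{i+1}x)\le T+1,\qquad\rho(h_Ix,x)\le C.
\]
Thus $N(X_0)\le C$ and $N(X_I)\ge N(X)/C$. It follows that
$N(X_{i+1})>\eps^{-2\kappa}N(X_i)$ for some $i<I$. For the largest such $i$ we
have $N(X_{i+1})\ge\eps^{\theta/2}N(X)/C$.

Let $p$ range over a maximal $\frac1{8d}$-separated subset of $X_i$. There are
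at most $CN(X_i)$ such points. Using an Auerbach basis, choose a parallelotope
$B_p$ centred at $p$, lying between the $\|\cdot\|_p$-balls of radii
$\frac1{2d}$ and $\frac12$. The dilation $h:=h_{i+1}h_i^{-1}$ has ratio in
$[1,2]$. Define
\[
W:=\bigcup_{\lambda\ge1}\bigl(q+\lambda(B_p-q)\bigr),\qquad
X_W:=h\bigl(\{u\in X_i:\rho(u,p)\le\tfrac1{8d}\}\bigr).
\]
The set $W$ is the sum of $B_p$ and the cone generated by $B_p-q$, so it is a
convex polyhedron with at most $C$ facets. It contains $h(B_p)$, and $X_W$ lies
in the concentric copy of $h(B_p)$ of half the size. Since also $x\le4p$ for
$x\in X_W$, we get (ii).

Each $X_W$ has diameter at most $2T+3$. If $C_1$ is large, this is at most
$\theta L$, and $N(X_W)\le\eps^{-\theta/4}$. The sets $X_W$ cover $X_{i+1}$.
Those with $N(X_W)<\eps^{-\kappa}$ need in all at most
$C\eps^{-\kappa}N(X_i)\le N(X_{i+1})/2$ cells, and we discard them. At least
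$\eps^{\theta/4}N(X_{i+1})/2\ge\eps^\theta N(X)$ pairs remain.

Finally, suppose that a cell containing a point $u$ meets $W$.
By~\eqref{eq:contract}, $p$ is within distance $2$ of the segment $[q,u]$, and
hence of the part of this segment lying within distance $sL+2$ of $q$. That
part is covered by $C(sL+1)$ cells, so there are at most
$C(sL+1)\le\eps^{-\theta}$ possibilities for $p$.
\end{proof}

\subsection{Spread sets of facets}

\begin{defi}
Let $G$ be a polytope with a chosen interior point $y$. For a facet $E$, let
$\ell_E$ be the form on $\langle G\rangle$ that vanishes on $E$ and equals $1$
at $y$.

Two facets $E$ and $E'$ are \textsl{$\eta$-apart} if, possibly after
exchanging them, there is a vector $g$ with $0\le_Gg\le_Gy$ and
$\ell_E(g)\ge4\ell_{E'}(g)+\eta$.

A non-empty set $\cE$ of facets is \textsl{$c$-spread} if, for all $E\in\cE$
and $\eta\in[1/L,1]$, at most $c^{-1}\eta^c|\cE|$ members of $\cE$ fail to be
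$\eta$-apart from $E$.

A facet $E$ is \textsl{$M$-wide} at an interior point $z$ of $E$ if
\[
\|z\|_{G,y}\,\|u\|_{E,z}\le M\|u\|_{G,y},
\qquad\text{for all $u\in\langle E\rangle$}.
\]
\end{defi}

The choice of scale in the next proof follows the usual construction of
Furstenberg's microsets~\cite{Fu}.

\begin{lema}\label{lem:spread}
Given $\theta,\kappa>0$, there is $c>0$ such that the following holds for small
$\eps$. Let $G$ be a polytope with at most $\eps^{-\theta}$ facets. Let $X$ be
a subset of its interior, of $\rho_G$-diameter at most $\theta L$, with
$N_G(X)\ge\eps^{-\kappa}$. Then there is a point $y$ within $\rho_G$-distance
$3\theta L$ of a point of $X$, for which $G$ has a $c$-spread set of at least
$\eps^{-c}$ facets, each of them $\eps^{-C\theta}$-wide at some point.
\end{lema}

\begin{proof}
Let $k:=\dim G$ and fix $x\in X$. Project $G$ and $X$ radially to the
hyperplane $\{x^*=1\}$, obtaining $\bar G$ and $\bar X$. Measure distances
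there with $\|\cdot\|_x$, and areas and angles with a Euclidean norm within a
factor $C$ of it. Then $\bar G$ has diameter at most $C$ and contains the unit
ball about $x$. Also, $u\ge\eps^{2\theta}x$ for $u\in\bar X$. Call a facet of
$\bar G$ \textsl{large} if it contains a $(k-1)$-ball of radius
$\eps^{3d\theta}$. Let $\cL$ be the set of forms defining large facets,
normalised by $\ell(x)=1$.

\textsl{The large facets nearly determine $\bar G$.} Put
$\delta:=\eps^{3\theta}$. We claim that
\begin{equation}\label{eq:large}
x^*(u)=1\ \text{ and }\ \ell(u)\ge0\text{ for all $\ell\in\cL$}
\qquad\Longrightarrow\qquad u+\delta x\ge0.
\end{equation}
If not, by moving $u$ towards $x$ we may assume that it lies on the boundary of
$x+(1+\delta)(\bar G-x)$. Then $u$ is at distance at least $\delta$ from
$\bar G$, and $\bar G$ subtends at $u$ a solid angle of at least $1/C$. So the
facets whose inequalities $u$ violates have total area at least
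$\delta^{k-1}/C$. One of them has area at least $\eps^{(3d-2)\theta}/C$. Having
diameter at most $C$, it is large, which is a contradiction.

\textsl{There are many large facets.} For $j\ge0$, let $\delta_j(\ell,\ell')$
be the Thompson distance in the dual cone between $\ell+e^{-j}x^*$ and
$\ell'+e^{-j}x^*$. It increases with $j$, and $\delta_0\le C$ on $\cL$. Put
$T:=\lceil2\theta L\rceil$, and let $\cL_0$ be a maximal subset of $\cL$ whose
$\delta_T$-distances all exceed~$1$.

The hyperplanes $\ell=e^j$, with $\ell\in\cL_0$ and $j$ an integer in $[-T,C]$,
cut $\bar X$ into at most $(CT|\cL_0|)^d$ pieces. On $\bar X$, every
$\ell\in\cL$ is at least $e^{-T}$, and so is within a factor $2e$ of a member
of $\cL_0$. Hence it varies on each piece by at most a factor $100$. For $u$
and $u'$ in the same piece, apply~\eqref{eq:large} to $(100u'-u)/99$ to get
$u\le200u'$. Thus the pieces have bounded Hilbert diameter, and
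$\eps^{-\kappa}\le(CT|\cL_0|)^d$. We deduce that
$|\cL_0|\ge\eps^{-\kappa/(2d)}$.

\textsl{Choice of $\cE$.} Let $\beta:=\kappa/(12d\theta)$. Among the sets
$\{\ell\in\cL_0:\delta_i(\ell,\ell_0)\le1\}$, with $\ell_0\in\cL_0$ and
$i\in\{0,\dots,T\}$, choose one, $\cE$, for which $e^{\beta i}|\cE|$ is
largest. We identify its members with the facets they define. Comparison with
$i=0$ gives
\[
|\cE|\ge e^{-\beta T}|\cL_0|/C\ge\eps^{-\kappa/(4d)}/C.
\]
For each integer $j\ge0$, a subset of $\cL_0$ of $\delta_{i+j}$-diameter at
most $1$ has at most $\max\{1,e^{-\beta j}|\cE|\}$ elements. This follows from
maximality if $i+j\le T$, and from separation otherwise.

\textsl{Choice of $y$.} Apply Lemma~\ref{lem:star} to the dual cone at
$\xi:=\ell_0+e^{-i}x^*$. We get a vector $y$ with $\xi(y)=1$, such that
$\ell\le C\ell(y)\xi$ for all $\ell\ge0$. Hence $\|g\|_y\le C\xi(g)$ for
$g\ge0$. For $\ell\in\cE$ we have $1/C\le\ell(y)\le e$, since $\xi(x)\le2$ and
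$\ell\le e\xi$. Moreover, $\|x\|_y\le C$ and $\|y\|_x\le Cx^*(y)\le Ce^i$, so
\begin{equation}\label{eq:xy}
\|x\|_y\,\|y\|_x\le C\eps^{-2\theta}.
\end{equation}
Rescaling $y$ affects neither~\eqref{eq:xy} nor the notions of apart and wide.
The multiple of $y$ lying in $G$ is thus within distance $3\theta L$ of $x$.

Suppose that $\ell,\ell'\in\cE$ are not $\eta$-apart. Then
\[
\ell\le C\ell'+C\eta\xi\le C(\ell'+\eta e^{-i}x^*),
\]
and likewise with $\ell$ and $\ell'$ exchanged. So
$\delta_{i+j}(\ell,\ell')\le C$ for $j=\lfloor\log(1/\eta)\rfloor$. By
doubling, for a given $\ell$ there are at most $C\max\{1,\eta^\beta|\cE|\}$
such $\ell'$. Therefore $\cE$ is $c$-spread if $c$ is small enough.

If $z$ is the centre of a ball of radius $\eps^{3d\theta}$ in a large facet
$E$, then $\|z\|_x\le C$ and $\|u\|_{E,z}\le C\eps^{-3d\theta}\|u\|_x$ on
$\langle E\rangle$. By~\eqref{eq:xy}, the facet is $\eps^{-C\theta}$-wide at
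the multiple of $z$ lying in $G$.
\end{proof}

The polytopes we shall meet have too many facets for Lemma~\ref{lem:spread} to
apply directly. We remedy this by approximating them inside a well chosen
shadow.

\begin{lema}\label{lem:rich}
Given $s,\kappa,\theta,b>0$, there are $c>0$ and a finite set
$\cM\subset[s,\infty)$ such that the following holds for small $\eps$. Let $F$
be a polytope of Euclidean diameter at most $8$ with at most $\eps^{-d}$
facets. Let $W$ be a convex polyhedron in its affine hull with at most $C$
facets, and put $Q:=F\cap W$. Suppose that $X\subset Q$ is at distance at least
$\eps^s$ from both $\partial F$ and $\partial W$, and that
$N_Q(X)\ge\eps^{-\kappa}$.

Then there are $m\in\cM$, a polytope $G\subset Q$ of the same dimension, a
point $y\in G$ with $\dist(y,\partial G)\ge\eps^m$, and a $c$-spread set of
facets of $G$, each of which is $\eps^{-C\theta}$-wide at a point within
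$\eps^{m+b}$ of $\partial F$.
\end{lema}

\begin{proof}
We may assume that $\theta\le\min\{\kappa,1/20\}$. Let $Q^t$ be the set of
points of $Q$ at distance at least $\eps^t$ from $\partial Q$. For fixed $t$
and small $\eps$, it has $\rho_Q$-diameter at most $(t+1)L$, and
$N_Q(Q^t)\le\eps^{-d^2-1}$ by~\eqref{eq:arrangement}. So there is an integer
$0\le i\le(d^2+1)/\theta$ such that, with $t:=s+i(b+3)$ and $t':=t+b+3$,
\[
N_Q(Q^{t'})\le\eps^{-\theta}N_Q(Q^t).
\]
Apply Lemma~\ref{lem:shadows} to $Q^t\subset Q$, and fix a minimal cover of
$Q^{t'}$ by cells. By part (iii) of that lemma and averaging, one of the
resulting pairs $(W',X')$ is such that $W'$ meets at most $\eps^{-3\theta}$
cells of the cover.

For each of these cells that meets $\partial Q^{t'}$, choose a facet of $Q$
whose hyperplane is at distance $\eps^{t'}$ from a point of the cell. Let
$\ell$ be the affine function giving the distance to this hyperplane on $Q$.
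Then $\ell\le e\eps^{t'}$ on the whole cell. Define
\[
G:=\{u\in W':\ell(u)\ge3\eps^{t'}\text{ for all the chosen }\ell\}.
\]
This convex set contains $X'$ and misses $\partial Q^{t'}$, so it lies in $Q$.
It has at most $\eps^{-4\theta}$ facets.

On $X'$ we have $\ell\ge\eps^t$, and so $\ell/2\le\ell-3\eps^{t'}\le\ell$.
Parts (i) and (ii) of Lemma~\ref{lem:shadows} now show that $X'$ has
$\rho_G$-diameter at most $4\theta L$, and is at distance at least $\eps^t/C$
from $\partial G$. Also, $N_G(X')\ge N_Q(X')\ge\eps^{-\kappa'}$, where
$\kappa'>0$ depends only on the parameters.

Apply Lemma~\ref{lem:spread} with $4\theta$ in place of $\theta$. The point $y$
obtained is at distance at least $\eps^{t+12\theta}/C\ge\eps^m$ from
$\partial G$, where $m:=t+1$. From the spread set, delete the at most $C$
facets that come from facets of $W'$ or of $W$. What is left is $(c/2)$-spread,
and its members lie within $3\eps^{t'}\le\eps^{m+b}$ of $\partial F$.
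\end{proof}

\section{Sharing of facets}\label{sec:sharing}

\begin{quote}
We show that, if many polytopes have spread sets of wide facets, then these
facets occupy almost as many cells as the chosen interior points do.
\end{quote}

The argument rests on the following statement about random points in a cone.

\begin{lema}\label{lem:limit}
Let $\Gamma$ be a random closed convex cone in $\R^{d+1}$, and let
$y,y_1,y_2,\dots$ be uniformly bounded random points of $\Gamma$. Assume that
\begin{enumerate}
\item the triples $(\Gamma,y,y_i)$ all have the same law as $(\Gamma,y_1,y)$;
\item almost surely, for all $i\ne j$ there is $\lambda>0$ such that
$y\le2y_j+\lambda y_i$ or $y\le2y_i+\lambda y_j$.
\end{enumerate}
Then, almost surely, there is $\Lambda$ such that $y\le\Lambda y_1$ and
$y_1\le\Lambda y$.
\end{lema}

\begin{proof}
For $u\in\Gamma$, put $K_0(u):=\Gamma$. Let $K_{q+1}(u)$ be the common zero
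set in $K_q(u)$ of the forms that are non-negative on $K_q(u)$ and vanish at
$u$. These sets are faces of $\Gamma$, and the dimension drops at each step
until $u$ is interior. Hence $u$ is interior to $K_{d+1}(u)$. So it suffices to
prove that $K_q(y)=K_q(y_1)$ almost surely, for every $q$.

Suppose this holds for some $q$. By (i), almost surely all the $K_q(y_i)$ equal
$K:=K_q(y)$. Define
\[
m_i:=\max\{\xi(y):|\xi|\le1,\ \xi\ge0\text{ on }K,\ \xi(y_i)=0\}.
\]
If $y\le2y_j+\lambda y_i$, then $2y_j+\lambda y_i-y$ lies in $K$, since $K$ is
a face. Applying the form that attains $m_i$, we get $m_i\le2|y_j-y_i|$. Thus,
by (ii),
\[
|y_i-y_j|\ge\tfrac12\min\{m_i,m_j\},\qquad\text{for $i\ne j$}.
\]
As the $y_i$ are bounded, for each $\delta>0$ there is a deterministic bound on
the number of indices with $m_i\ge\delta$. But the infinitely many $m_i$ have
the same law, so $m_1=0$ almost surely. This means that
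$K_{q+1}(y)\subset K_{q+1}(y_1)$. The reverse inclusion follows from the
symmetry in (i).
\end{proof}

In the next proof, $H$ denotes Shannon entropy. We sum it over scales, in the
manner of the local entropy averages of Hochman and Shmerkin~\cite{HS}.

\begin{lema}\label{lem:sharing}
Given $s,\theta,c>0$, the following holds for small $\eps$. Let $P$ be a
standard polytope, let $Z\subset P_{s+1}$, and let $A$ be a finite set. For
each $\alpha\in A$, let $G_\alpha\subset P_{s+1}$ be a $k$-polytope with a
chosen point $y_\alpha$ at distance at least $\eps^s$ from
$\partial G_\alpha$. Assume that
\begin{enumerate}
\item $G_\alpha$ has a $c$-spread set $\cE_\alpha$ of facets, each of them
$\eps^{-\theta}$-wide at a point of~$Z$;
\item each cell of $P_s$ contains $y_\alpha$ for at most $\eps^{-\theta}$
indices $\alpha$.
\end{enumerate}
Then $|A|\le\eps^{-C\theta}N_s(Z)$.
\end{lema}

\begin{proof}
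Unless marked otherwise, the order and the norms are those of $P_s$.

\textsl{Step 1: types.} Consider a pair $(\alpha,E)$ with $E\in\cE_\alpha$.
Write $G=G_\alpha$ and $y=y_\alpha$, and let $z\in Z$ be a point at which $E$
is wide. Put $\tilde z:=z/\|z\|_{G,y}$, so that $\tilde z\le y$. Choose an
Auerbach basis $e_1,\dots,e_k$ of $\langle E\rangle$ for the norm
$\|\cdot\|_{G,y}$. Since $E$ is wide, $\|e_i\|_{\tilde z}\le\eps^{-\theta}$. In
the basis $(e_1,\dots,e_k,y)$, the set $\{g:0\le_Gg\le_Gy\}$ becomes a compact
subset $J$ of $[-1,1]^{k+1}$, and the last coordinate is $\ell_E$.

Let $\eta_0\ge1/L$ tend to zero with $\eps$, so slowly that the non-empty
compact subsets of the cube can be divided into $L$ classes of Hausdorff
diameter at most $\eta_0$. Since $1\le\|z\|_{G,y}\le C\eps^{-s}$, the vectors
$\tilde z$ can be divided into $C(s+1)LN_s(Z)$ groups of $\rho_s$-diameter at
most $2$. In each group pick a vector $\zeta$, and divide the
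$\|\cdot\|_\zeta$-ball of radius $e^2\eps^{-\theta}$ about zero into
$(C\eps^{-\theta}/\eta_0)^{d+1}$ pieces of diameter at most $\eta_0$.

The \textsl{type} of $(\alpha,E)$ consists of the group of $\tilde z$, the
piece containing each $e_i$, and the class of $J$. There are at most
$\eps^{-C\theta}N_s(Z)$ types.

Suppose that $(\alpha',E')$ has the same type as $(\alpha,E)$, and mark its
data with primes. If $0\le_Gg\le_Gy$, then
\begin{equation}\label{eq:transfer}
-C\eta_0\,y'\le g+\ell_E(g)(y'-y)\le(1+C\eta_0)\,y'.
\end{equation}
To see this, write $g=\sum w_ie_i+w_0y$. There is
$g'=\sum w_i'e_i'+w_0'y'$ with $0\le g'\le y'$ and $|w_i-w_i'|\le\eta_0$ for
all $i$. The middle term of~\eqref{eq:transfer} differs from $g'$ by
\[
\sum w_i(e_i-e_i')+\sum(w_i-w_i')e_i'+(w_0-w_0')y'.
\]
This has $\|\cdot\|_{y'}$-norm at most $C\eta_0$, because $\zeta\le e^2y'$.

Now let $E_1,E_2\in\cE_\alpha$ be $\eta$-apart, where $\eta$ is fixed and
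$\eps$ is small. Say $\beta:=\ell_{E_2}(g)\ge4\ell_{E_1}(g)+\eta$. For $i=1,2$,
let $y_i$ be the chosen point of any pair of the same type as $(\alpha,E_i)$.
The lower bound in~\eqref{eq:transfer} for $E_2$ and the upper bound for $E_1$
give
\[
\beta y-\tfrac32\beta y_2\le g\le\tfrac14\beta y+2y_1.
\]
Hence,
\begin{equation}\label{eq:gate}
y\le2y_2+(3/\eta)\,y_1.
\end{equation}
It is essential that the coefficient $2$ does not depend on $\eta$.

\textsl{Step 2: random neighbours.} Choose $\alpha\in A$ uniformly at random,
then $E\in\cE_\alpha$ uniformly, and let $\tau$ be the type of $(\alpha,E)$.
Since $\log|A|\le H(\tau)+H(\alpha\mid\tau)$, it suffices to prove that, for
small $\eps$,
\begin{equation}\label{eq:goal}
H(\alpha\mid\tau)\le2\theta L.
\end{equation}
Suppose that this fails for a sequence of examples with $\eps\to0$.

For each integer $t\ge0$, give $A$ the pseudometric
\[
\rho^t(\alpha,\alpha'):=\rho_s(y_\alpha+e^{-t}o,\ y_{\alpha'}+e^{-t}o).
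\]
Take a maximal $1$-separated set of centres for it, and let $\cQ_t$ be the
partition of $A$ obtained by assigning each index to a nearest centre. We have
$\rho^0\le C$ and $\rho^{t+T}\le\rho^t+T$. So, for $T\ge1$, a class of $\cQ_t$
meets at most $e^{CT}$ classes of $\cQ_{t+T}$, and $\cQ_t$ has at most $e^{CT}$
classes if $t\le T$. Put $n:=\lceil sL\rceil$. Since $y_\alpha\ge\eps^so/3$,
assumption (ii) shows that, for $t\ge n$, each class of $\cQ_t$ has at most
$C\eps^{-\theta}$ elements.

Now take $t$ uniform in $\{0,\dots,n-1\}$, independent of $\alpha$. Given $t$
and $\alpha$, perform the following independently for $i=1,2,\dots$. Choose
$E_i\in\cE_\alpha$ uniformly. Then draw $(\alpha_i,E_i')$ from the original law
of $(\alpha,E)$, conditioned on having the type of $(\alpha,E_i)$ and on
$\alpha_i$ lying in the class $\cQ_t(\alpha)$. We take $E=E_1$. Given $t$,
$\tau$, and $\cQ_t(\alpha)$, the indices $\alpha$ and $\alpha_1$ are
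independent and have the same law.

\textsl{Step 3: the limit.} Let $x:=y_{\alpha_0}+e^{-t}o$, where $\alpha_0$ is
the centre of $\cQ_t(\alpha)$. Choose a linear map $\Phi$, depending only on
$x$, that takes $\|\cdot\|_x$ to within a factor $C$ of the Euclidean norm. Let
$\Gamma$ be the image under $\Phi$ of the cone over $P_s$. The points
$\Phi y_\alpha$ and $\Phi y_{\alpha_i}$ lie in $\Gamma$ and have length at most
$C$.

The closed convex cones form a compact metric space, on which
$\dist(u,\Gamma)$ is jointly continuous. So, along a subsequence,
$(\Gamma,\Phi y_\alpha,\Phi y_{\alpha_1},\dots)$ converges in law. The limit
satisfies assumption (i) of Lemma~\ref{lem:limit}. For fixed $\eta$ and
$i\ne j$, the facets $E_i$ and $E_j$ are $\eta$-apart with probability at least
$1-\eta^c/c$. Since~\eqref{eq:gate} is a closed condition and $\eta$ is
arbitrary, the limit also satisfies assumption (ii).

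Fix $\delta>0$. By Lemma~\ref{lem:limit}, there is a deterministic
$\Lambda\ge2$ for which its two inequalities hold in the limit with probability
at least $1-\delta$. Fix also an integer $T\ge1$. Far enough along the
subsequence, with probability at least $1-2\delta$,
\[
y_\alpha\le\Lambda y_{\alpha_1}+e^{-T-1}x
\quad\text{and}\quad
y_{\alpha_1}\le\Lambda y_\alpha+e^{-T-1}x.
\]
Now $x\le e(y_\alpha+e^{-t}o)$, and similarly for $\alpha_1$. So these
inequalities imply $\rho^{t+T}(\alpha,\alpha_1)\le\log(\Lambda+2)$. On this
event, $t$ and $\alpha_1$ determine $\cQ_{t+T}(\alpha)$ up to $\Lambda^C$
choices, and in any case they determine it up to $e^{CT}$ choices. By
conditional independence,
\begin{align*}
h&:=H\bigl(\cQ_{t+T}(\alpha)\bigm|t,\tau,\cQ_t(\alpha)\bigr)\\
&\phantom{:}=H\bigl(\cQ_{t+T}(\alpha)\bigm|t,\tau,\cQ_t(\alpha),\alpha_1\bigr)
\le C(\log\Lambda+\delta T).
\end{align*}

Apply the chain rule along the scales $j,j+T,j+2T,\dots$, stopping at the first
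that is at least $n$, and average over $0\le j<T$. We obtain
\[
H(\alpha\mid\tau)\le CT+\frac nT\,h+\theta L+C
\le\theta L+Cn\Bigl(\frac{\log\Lambda}T+\delta\Bigr)+CT.
\]
Choosing $\delta$ small, then $T$ large, and then $\eps$ small, we
get~\eqref{eq:goal}. This is a contradiction.
\end{proof}

\section{Upper bound on the volume entropy}\label{sec:upper}

\begin{quote}
We bound the number of cells needed to cover a polytope in terms of its number
of faces, and deduce Theorems~\ref{thm:face} and~\ref{thm:ball}.
\end{quote}

\subsection{Sharp faces}

In this subsection and the next, $P$ is a standard polytope with
$f:=f(P)\le\eps^{-d}$. A face at which $\partial P$ bends only very slightly
cannot be detected at the scales we use, so we exclude such faces.

\begin{defi}
Let $0\le k\le d-1$ and $a>0$. A $k$-flat $V$ meeting $P$ is
\textsl{$a$-sharp} if it is the common zero set of affine functions
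$\psi_1,\dots,\psi_{d-k}$ that are non-negative on $P$, have gradients of
length at most $1$, and satisfy
\[
\dist(x,V)\le\eps^{-a}\sum_i|\psi_i(x)|,\qquad\text{for all $x\in\R^d$}.
\]
In this case $P\cap V$ is a face of $P$. We denote by $\Sigma_k(a)$ the union
of these faces.
\end{defi}

The sets $\Sigma_k(a)$ increase with $a$. Observe that $\Sigma_0(a)$ consists
of vertices, and that $\Sigma_{d-1}(a)=\partial P$.

\begin{lema}\label{lem:kink}
Let $1\le k\le d-1$ and $t>a$, and let $\eps$ be small. Let $V$ be an $a$-sharp
$k$-flat, and let $u\in V$ satisfy $\dist(u,P)\le\eps^{4t}$. Then every
half-line in $V$ starting at $u$ passes within $\eps^t$ of
$\Sigma_{k-1}(4dt+d+1)$.
\end{lema}

\begin{proof}
In this proof we regard $\R^d$ as a vector space with origin $o$. Let $v$ be
the unit direction of the half-line. Let $U$ be spanned by $u$, $v$, and the
orthogonal complement of the linear span of $V$. Since $V$ lies in a supporting
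hyperplane, $\dist(o,V)\ge1/(2d)$. So $U$ has dimension $m:=d-k+1$. For
$x=x_1+\lambda u+\mu v\in U$, with $x_1$ in that complement,
\[
\dist(x,V)^2=|x_1|^2+(\lambda-1)^2\dist(o,V)^2.
\]
Hence $\dist(x,u+\R v)\le C\dist(x,V)$ on $U$.

Put $\psi:=\sum\psi_i$. For $w\in U$ with $|w|\le\eps^{4t}$, consider the
function
\[
\varphi_w(x):=\psi(x)-\eps^{2t}\,v\cdot(x-u)+w\cdot x
\]
on $U$. Let $z$ minimise it over $P\cap U$. Comparing with the point
$u/(1+2d\eps^{4t})$ of $P\cap U$, we get
$\psi(z)-\eps^{2t}v\cdot(z-u)\le C\eps^{4t}$. So
$0\le\psi(z)\le C\eps^{2t}$ and $v\cdot(z-u)\ge-C\eps^{2t}$. Thus $z$ is within
$C\eps^{2t-a}\le\eps^t$ of the half-line.

The polytope $P\cap U$ has at most $f$ vertices. So a single vertex $z$ is a
minimiser for a set of $w$ of $m$-dimensional volume at least
$\eps^{4dt+d}/C$. Among the corresponding functions $\varphi_w-\varphi_w(z)$,
choose $m$ whose gradients have the largest determinant in absolute value. By
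Cramer's rule, this is at least $\eps^{4dt+d}/C$.

These $m$ functions are non-negative on $P\cap U$, and $U$ contains the
interior point $o$. By the Hahn--Banach theorem they extend to affine functions
$\psi_i'$ that are non-negative on $P$, and then
$|\nabla\psi_i'|\le2d\,\psi_i'(o)\le C$. Their common zero set is a
$(k-1)$-flat through $z$. From any $x\in\R^d$ one reaches it by moving parallel
to $U$ a distance at most $C\eps^{-4dt-d}\sum|\psi_i'(x)|$. Dividing the
$\psi_i'$ by $C$, we see that this flat is $(4dt+d+1)$-sharp.
\end{proof}

\subsection{Covering the sharp faces}

\begin{lema}\label{lem:induction}
Let $0\le k\le d-1$ and $a,s,\gamma>0$. For small $\eps$,
\[
N_s\bigl(\Sigma_k(a)\bigr)\le\eps^{-\gamma}f.
\]
\end{lema}

\begin{proof}
The case $k=0$ is trivial. Let $k\ge1$, and assume the result for $k-1$, for
all values of the parameters. Let $Y$ be a maximal subset of $\Sigma_k(a)$ that
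is $1$-separated for $\rho_s$. It suffices to show that, for each $\theta>0$
and small $\eps$,
\begin{equation}\label{eq:Y}
|Y|\le\eps^{-C\theta}f.
\end{equation}
We may assume that $|Y|\ge\eps^{-4\theta}f$.

Let $\kappa$ be given by Lemma~\ref{lem:shadows} for the parameters
$(s+1,\theta)$. For $b\ge s$, let $\cM(b)$ be given by Lemma~\ref{lem:rich} for
the parameters $(s+1,\kappa,\theta,a+b+s+4)$, and put
\[
t(b):=\max\cM(b)+2a+2b+s+6.
\]

\textsl{Step 1: separating the flats.} Fix one $a$-sharp flat for each of the
faces making up $\Sigma_k(a)$, and assign to each point of $Y$ one of these
flats that contains it. Represent a flat $V$ by the matrix of the orthogonal
projection of $\R^{d+1}$ onto its linear span, and measure distances between
flats accordingly.

Put $b_0:=s$ and $b_{i+1}:=25t(b_i)$. Let $\pi_i$ be the partition of $Y$
obtained by sorting the matrices into dyadic cubes of side in
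$(\eps^{b_i}/2,\eps^{b_i}]$. For the uniform law on $Y$, these nested
partitions have entropy at most $\log f\le dL$. So
$H(\pi_{i+1}\mid\pi_i)\le\theta L$ for some $i\le d/\theta$. Put $b:=b_i$ and
$t:=t(b)$. These numbers range over a finite set that does not depend on $\eps$
or $P$.

In each class of $\pi_i$, keep only a largest class of $\pi_{i+1}$. A law of
entropy $h$ has an atom of mass at least $e^{-h}$. So, by Jensen's inequality,
we keep at least $\eps^\theta|Y|$ points. For each class kept, choose one of
its flats $V$, and let $Y_V$ be the orthogonal projection of the class to $V$.
The points move by at most $C\eps^{25t}$, so together they remain
$\frac12$-separated. There are at most $f$ chosen flats, and each is within
$\eps^b$ of at most $C$ others.

Put $F_V:=V\cap P_{5t}$. This is a $k$-polytope with at most $f$ facets, and
contains $Y_V$ in its interior. Let $\Sigma$ be the set of points within
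$\eps^t$ of $\Sigma_{k-1}(24dt+d+1)$. By the induction hypothesis,
\begin{equation}\label{eq:IH}
N_{t-1}(\Sigma)\le\eps^{-\theta}f.
\end{equation}
Lemma~\ref{lem:kink} has the following two consequences.
\begin{itemize}
\item[(a)] Every half-line in $V$ starting in $F_V$ meets $\Sigma$.
\item[(b)] Every segment joining the convex hull of $Y_V$ to $\partial F_V$
meets $\Sigma$.
\end{itemize}
For (b), use the lemma with $6t$ in place of $t$. The point it provides on the
half-line is within $\eps^{6t}$ of $P$, so lies in $F_V$, and hence on the
segment.

\textsl{Step 2: shadows.} Discard the points of $Y_V$ within $\eps^{s+1}$ of
$\partial F_V$. By (b) they are within $\eps^{s+1}$ of $\Sigma$, so
by~\eqref{eq:IH} there are at most $C\eps^{-\theta}f$ of them in all. Then
discard the flats left with fewer than $\eps^{-2\theta}$ points. At least
$\eps^\theta|Y|/2$ points remain.

For each remaining flat, apply Lemma~\ref{lem:shadows} to the convex hull of
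its remaining points, inside $D:=V\cap P_s$. Altogether we get a family $A$ of
triples $\alpha=(V,W,X_W)$, with
\begin{equation}\label{eq:A}
|A|\ge\eps^{2\theta}|Y|/C.
\end{equation}
Each $X_W$ is at distance at least $\eps^{s+1}$ from $\partial F_V$ and from
$\partial W$, and $N_{F_V\cap W}(X_W)\ge N_D(X_W)\ge\eps^{-\kappa}$.

We shall use the following fact twice.
\begin{itemize}
\item[(c)] Let $h>0$ and $h+a+b+1\le q\le t$. Suppose that, for each $\alpha$
in a subset of $A$, we have a point $x_\alpha\in F_V\cap W$ such that the ball
in $V$ of radius $\eps^h$ about $x_\alpha$ lies in $P_q$. Then each cell of
$P_q$ contains $x_\alpha$ for at most $C\eps^{-\theta}$ indices.
\end{itemize}
Indeed, let $x_\alpha\in V$ and $x_{\alpha'}\in V'$ be in the same cell, and
let $\psi'$ be one of the functions defining $V'$. The function
$\psi'+2\eps^q$ is non-negative on $P_q$ and equals $2\eps^q$ at
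$x_{\alpha'}$. So it is at most $2e\eps^q$ at $x_\alpha$, and its gradient
along $V$ has length at most $C\eps^{q-h}$. By sharpness, $V\cap4\unit$ lies
within $C\eps^{q-h-a}$ of $V'$. The two flats are therefore within $\eps^b$ of
each other, and so at most $C$ flats occur in the cell. For each of them we
apply Lemma~\ref{lem:shadows}(iii), noting that $\rho_s\le\rho_q$. This
proves~(c).

\textsl{Step 3: wide facets.} Apply Lemma~\ref{lem:rich} to each triple
$(F_V,W,X_W)$. Replacing $A$ by a subfamily of at least $|A|/|\cM(b)|$
elements, we may assume that the number $m$ obtained is always the same. Put
$\sigma:=m+a+b+1$.

For each $\alpha$ we now have a polytope $G_\alpha\subset F_V\cap W$, a point
$y_\alpha$ at distance at least $\eps^m$ from its boundary, and a $c$-spread
set of facets. Each of these is $\eps^{-C\theta}$-wide at a point $z$ within
$\eps^{\sigma+s+3}$ of $\partial F_V$. Call $\alpha$ \textsl{good} if all these
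points $z$ are within $\eps^{\sigma+1}$ of $\Sigma$.

Suppose that $\alpha$ is not good, and let $z$ be a point for which the
condition fails. Pick $x\in X_W$, and let $z^+$ be the point where the
half-line from $x$ through $z$ leaves $F_V$. Since $F_V$ contains the ball in
$V$ of radius $\eps^{s+1}$ about $x$, convexity gives
$|z-z^+|\le8\eps^{\sigma+2}$. So $[z,z^+]$ misses $\Sigma$, and (b) provides a
point $x_\alpha\in[x,z]\cap\Sigma$. This point lies in $F_V\cap W$.

By (a), the half-line also contains a point $w\in\Sigma$ beyond $z$, and
necessarily $|w-z|\ge\eps^{\sigma+1}$. Both $w$ and the ball about $x$ lie in
$P_{t-1}$. By convexity, so does the ball in $V$ of radius $\eps^{\sigma+s+3}$
about $x_\alpha$. Our choice of $t$ allows us to apply (c) with $h=\sigma+s+3$
and $q=t-1$. With~\eqref{eq:IH}, this shows that at most $C\eps^{-2\theta}f$
indices are not good.

\textsl{Step 4: the good indices.} Let $Z$ be the set of all the points $z$
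belonging to good indices. Then
$N_\sigma(Z)\le CN_\sigma(\Sigma)\le C\eps^{-\theta}f$. By (c), with $h=m$ and
$q=\sigma$, each cell of $P_\sigma$ contains $y_\alpha$ for at most
$C\eps^{-\theta}$ indices. Also, $G_\alpha\subset P_{5t}\subset P_{\sigma+1}$.
So Lemma~\ref{lem:sharing} applies with the parameters $(\sigma,C\theta,c)$,
and shows that there are at most $\eps^{-C\theta}f$ good indices. Together with
Step~3 and~\eqref{eq:A}, this proves~\eqref{eq:Y}.
\end{proof}

\subsection{Volume of balls and volume entropy}

\begin{lema}\label{lem:cover}
Let $\gamma>0$. For small $\eps$, every standard polytope satisfies
$N_1(P)\le\eps^{-\gamma}f(P)$.
\end{lema}

\begin{proof}
By~\eqref{eq:euclid} we always have $N_1(P)\le C\eps^{-d}$, so we may assume
that $f(P)\le\eps^{-d}$. Take a minimal cover of $\partial P$ by cells of
$P_1$, and a point $u\in\partial P$ in each. By~\eqref{eq:contract}, every
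point of $P$ is within distance $1$ of one of the segments $[o,u]$. Each
segment is covered by $CL$ cells. So $N_1(P)\le CLN_1(\partial P)$, and we
apply Lemma~\ref{lem:induction} with $k=d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Put $\eps:=e^{-2R}$. By~\eqref{eq:volume}, the ball lies in $(1+\eps)^{-1}P$.
Dilating and using Lemma~\ref{lem:cover}, we get, for $R\ge R_0(d,\gamma)$,
\begin{equation}\label{eq:ballcover}
N_P\bigl(B_P(o,R)\bigr)\le N_1(P)\le e^{\gamma R}f(P).
\end{equation}
This bounds the volume for $R\ge R_0$. Smaller balls lie in the ball of radius
$R_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
We may assume that $n$ is large. For each face $F$, let $p_F$ be the average of
$\dim F+1$ affinely independent vertices of $F$. Each facet is defined by an
integral affine function $\ell$ with $0\le\ell\le Cn^d$ on $P$. We have
$\ell(p_F)=0$ if $F$ lies in the facet, and $\ell(p_F)\ge1/(d+1)$ otherwise.

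Put $\delta:=n^{-d-1}$. To a flag $(F_0,\dots,F_d)$, associate the point
$y\in P$ proportional to $\sum\delta^ip_{F_i}$. If $F_i$ is the first member of
the flag not in the facet, then $\delta^i/C\le\ell(y)\le Cn^d\delta^i$. These
indices $i$, taken over all the facets, determine the flag. So distinct flags
give points at $\rho_P$-distance greater than $1$. After an affine map making
$P$ standard, we have $\ell(o)\ge\max_P\ell/C$, and so all these points lie in
$B_P(o,C\log n)$. Now apply~\eqref{eq:ballcover} with $\gamma/C$ in place of
$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
By~\eqref{eq:VW}, we have $2\aface\le2\aflag=\ent$.

For the converse, both sides being affinely invariant, assume that
$\frac1d\unit\subset\Omega\subset\unit$. Let $P$ be a polytope at Hausdorff
distance at most $\eps$ from $\Omega$, with as few faces as possible. Comparing
support functions, we get $(1-d\eps)\Omega\subset P\subset(1+d\eps)\Omega$. In
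particular, $P$ is standard for small $\eps$.

Put $\lambda:=(1+\eps)(1+d\eps)$, so that $P_1\subset\lambda\Omega$, and define
$R$ by $1-e^{-2R}=(1-d\eps)/\lambda$. By~\eqref{eq:volume} and
Lemma~\ref{lem:cover},
\[
\htvol\bigl(B_\Omega(o,R)\bigr)
\le CN_{\lambda\Omega}\bigl((1-d\eps)\Omega\bigr)
\le CN_1(P)\le C\eps^{-\gamma}f(P).
\]
Since $2R/L\to1$ as $\eps\to0$, we get
$\ent(\Omega)\le2\aface(\Omega)+2\gamma$, for every $\gamma>0$.
\end{proof}

\section{Faces of a single dimension}

\begin{quote}
We prove the inequalities of Theorem~\ref{thm:k}, and show that they are
attained by balls, by products of discs, and by the polars of these products.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
The inequalities follow from Theorem~\ref{thm:face} and Lemma~\ref{lem:total}.

The ball $\unit$ has entropy $d-1$, since its Hilbert geometry is hyperbolic
space. If a polytope is within $\eps$ of it, then its proper faces have
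diameter at most $C\sqrt\eps$, and there is a vertex within $C\sqrt\eps$ of
every point of the sphere. As each vertex lies in a $k$-face, there are at
least $\eps^{-(d-1)/2}/C$ such faces. So the ball attains the lower bound for
every $k$. It also attains the upper bound when $r-1\le k\le d-r$.

Let $\Pi$ be the product of $r$ unit discs and, if $d$ is odd, the segment
$[-1,1]$. Replacing the discs by regular polygons, we approximate $\Pi$ within
$\eps$ using $C\eps^{-1/2}$ facets. Each $k$-face is the intersection of $d-k$
facets, so
\[
a_k(\Pi)\le(d-k)/2.
\]
On the other hand, let $p\in\R^{2r}$ lie in the product of the $r$ unit
circles. Any polytope within $\eps$ of $\Pi$ has a vertex whose projection $v$
to $\R^{2r}$ satisfies $p\cdot v\ge r-C\eps$. Since $|v|^2\le r+C\eps$, we get
$|v-p|\le C\sqrt\eps$. Hence $a_0(\Pi)\ge r/2$, and so $\ent(\Pi)\ge r$. It
follows that $\Pi$ attains the upper bound when $d-k\le r$.

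For bodies near a fixed one containing $o$ in its interior, polarity changes
Hausdorff distances by at most a constant factor. It also exchanges $k$-faces
and $(d-1-k)$-faces. So the polar body satisfies
$a_k(\Pi^\circ)=a_{d-1-k}(\Pi)$ and $\aface(\Pi^\circ)=\aface(\Pi)$. By
Theorem~\ref{thm:face}, it attains the upper bound when $k+1\le r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
The equalities follow from~\eqref{eq:VW} and Theorems~\ref{thm:face}
and~\ref{thm:k}. If $d\ge4$, then $r\ge2$, and the bodies above satisfy
\[
a_{d-1}(\Pi)\le\tfrac12<a_0(\Pi)\le\aface(\Pi)
\quad\text{and}\quad
a_0(\Pi^\circ)\le\tfrac12<\aface(\Pi^\circ).
\qedhere
\]
\end{proof}

\end{document}
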